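# Merge Hierarchies and Subgraph Isomorphism in Graphs on Surfaces

Claude

*Autonomous unpublished manuscript*

**Abstract**

In the Subgraph Isomorphism problem, one looks for copies of a $k$-vertex *pattern graph* $P$ in an $n$-vertex *host graph* $G$. Bonsma (STACS '12) proved that if $G$ has bounded genus, the copies can be counted in time $2^{O(k)}n$, and all $m$ of them can be listed in time $2^{O(k)}n+mk^{O(1)}$, whether or not $P$ is connected.

We give a short and elementary proof. It uses no embedding, no layering, no tree or branch decomposition, and no enumeration of maps. The surface enters only through Euler's bound on the number of edges in a minor of $G$. The same proof therefore covers every proper minor-closed class, and it also applies to induced subgraphs.

## 1 Introduction

An instance of Subgraph Isomorphism consists of a *host graph* $G$ with $n$ vertices and a *pattern graph* $P$ with $k$ vertices. A subgraph of $G$ that is isomorphic to $P$ is called a *$P$-isomorph*. We want to count or list the $P$-isomorphs in time linear in $n$, with a mild dependence on $k$.

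Eppstein counted them in time $2^{O(k\log k)}n$, first for planar hosts [10] and then for hosts of bounded genus [11]. Dorn [9] obtained $2^{O(k)}n$ in the planar case. Bonsma [8] extended this bound to bounded genus, and showed that all $m$ isomorphs can be listed in additional time $mk^{O(1)}$, even for disconnected patterns. His proof cuts $G$ into layers and builds special branch decompositions from the radial graph and its dual. It bounds the dynamic programming tables by the Bender–Canfield enumeration of maps [3], and compares table entries by Miller's isomorphism test [16]. A second recursion assembles the components of $P$.

We know of no simpler proof in the later literature, which establishes different bounds. Nederlof [18] counts isomorphs in planar graphs in time $2^{O(k/\log k)}n^{O(1)}$. Marx, Pilipczuk and Pilipczuk [15] give randomized subexponential detection algorithms for several kinds of patterns in minor-free graphs, again with a polynomial factor in $n$. Closest to our approach, Bonnet et al. [5] solve Subgraph Isomorphism in time $2^{O(k\log k)}n$ on graphs of bounded twin-width, given a contraction sequence.

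In this paper we reprove Bonsma's counting and listing theorems in full (Theorems 10 and 11), without requiring an embedding as input. Apart from textbook algorithms, the only fact we take for granted is the edge bound that follows from Euler's formula.

**Techniques and overview of the paper** We repeatedly merge pairs of low-degree vertices, and order $V(G)$ so that every merged set is an interval. We then count isomorphs separately for each order in which the pattern can appear. Once this order is fixed, the pattern can be distributed over given intervals in only $2^{O(k)}$ ways, so a direct dynamic program is fast enough (Section 3). Although $P$ has up to $k!$ orders, only $2^{O(k)}$ ordered graphs on $k$ vertices can appear in $G$ at all (Section 4). The merges are found greedily (Section 5). Section 6 combines these facts, and Section 7 gives extensions. The components and automorphisms of $P$ need no special treatment.

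Several ingredients are adapted from earlier work, and we prove all of them here.

- The pairs that we merge come from Norine, Seymour, Thomas and Wollan [19]. Bonnet et al. [6] merged such pairs repeatedly to bound the twin-width of minor-free graphs. Shrinking a graph by a constant fraction per round is familiar from Bodlaender [4].
- Dynamic programming over small connected sets of parts is due to Guillemot and Marx [12], and was developed for graphs in [7, 5].
- Lemma 4 is a sparse variant of the argument that a contraction order has no large mixed minor [7, 6]. Lemma 5 uses Klazar's halving argument [13].
- Listing by means of union and product circuits is a known method, see [2]. The pointer shortcut in Theorem 11 appears in [8].

Our contribution is to combine these ideas through ordered patterns, which avoids the factor $k^{O(k)}$ without any topological argument.

## 2 Preliminaries

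Graphs and their minors are simple, and $[k]=\{1,\dots,k\}$. We assume $n\ge2$ and $1\le k\le n$, as the other cases are trivial. Algorithms run on a word RAM. All our counts fit in $O(k)$ words, so an arithmetic operation takes time $k^{O(1)}$.

**Sparse graphs** For an integer $c\ge1$, a graph is *$c$-sparse* if each of its minors $Q$ satisfies $|E(Q)|\le c|V(Q)|$. By Euler's formula, a graph on $t$ vertices that embeds in a surface of genus $g$, orientable or not, has at most $3t+6g$ edges. Its minors embed in the same surface (see [17]). So graphs of genus at most $g$ are $(3+6g)$-sparse. From now on, $G$ is $c$-sparse for a constant $c$.

A $c$-sparse graph on $t$ vertices can be emptied in linear time by repeatedly deleting a vertex of degree at most $2c$. Store with each vertex its neighbors at the time of its deletion. Adjacency can then be tested in constant time. The graph also has at most $4^ct$ nonempty cliques, because a clique consists of its first deleted vertex and some of the neighbors stored there.

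**Merge hierarchies** Let $\mathcal I$ be a family of disjoint nonempty subsets of $V(G)$. The *quotient* $G/\mathcal I$ has vertex set $\mathcal I$, and two distinct sets are adjacent if an edge of $G$ joins them. If $V(G)$ is linearly ordered, an *interval* is a nonempty set of consecutive vertices. Disjoint intervals inherit the order.

**Definition 1** *A* $d$-merge hierarchy *of $G$ consists of a linear order on $V(G)$ and partitions $\mathcal V_0,\dots,\mathcal V_r$ of $V(G)$ into intervals, with quotients $G_i=G/\mathcal V_i$, such that*

- *$\mathcal V_0$ consists of singletons and $\mathcal V_r=\{V(G)\}$, and*
- *for $i\ge1$, every part of $\mathcal V_i$ is either a part of $\mathcal V_{i-1}$, or the union of two parts of $\mathcal V_{i-1}$ that both have degree at most $d$ in $G_{i-1}$.*

*Its* size *is $\sum_i|\mathcal V_i|$.*

A hierarchy is stored as the adjacency lists of the graphs $G_i$. Each part also stores its end points and pointers to the one or two parts it came from. We treat $d$ as a constant.

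A newly merged part has degree at most $2d$, and merging other parts cannot increase its degree. Therefore

$$\text{every non-singleton part of }\mathcal V_i\text{ has degree at most }2d\text{ in }G_i.\tag{1}$$

Singleton parts may have arbitrarily large degree.

## 3 A dynamic program for counting ordered patterns

Fix a $d$-merge hierarchy of $G$ and a graph $H$ on $[k]$. An *occurrence* of $H$ is a map $\phi:[k]\to V(G)$ such that every pair $j<j'$ satisfies

$$\phi(j)<\phi(j'),\qquad\text{and}\qquad jj'\in E(H)\ \Rightarrow\ \phi(j)\phi(j')\in E(G).\tag{2}$$

We count occurrences by tracking which parts contain their vertices.

**Dynamic programming table** A *placement at level $i$* is a nondecreasing map $f:J\to\mathcal V_i$ with $J\subseteq[k]$. An element $j\in J$ is *pinned* if $f(j)$ is a singleton, and *free* otherwise. For pinned $j$, we always take $\phi(j)$ to be the only vertex of $f(j)$. A *solution* of $f$ is a choice of $\phi(j)\in f(j)$ for each free $j$, such that all pairs in $J$ satisfy (2). Let $\Phi(f)$ be the set of solutions, regarded as maps on the free elements.

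Two distinct elements $j,j'\in J$ are *linked* if at least one of them is free, and the parts $f(j),f(j')$ are equal or adjacent in $G_i$. A placement is *local* if

- its free elements form a nonempty set that is connected by links among them, and
- every pinned element is linked to a free one.

The table stores $|\Phi(f)|$ for each local placement $f$. At level $0$ there are none.

**Dynamic programming update step** For an unlinked pair $j<j'$, the placement alone decides whether (2) holds. If both elements are pinned, their images are known. Otherwise $f(j)<f(j')$ are nonadjacent parts, and (2) holds exactly when $jj'\notin E(H)$. Call $f$ *consistent* if all its unlinked pairs satisfy (2).

Consider the graph of links on the free elements of $f$. For each component $C$, restrict $f$ to $C$ together with the pinned elements linked to a member of $C$. These restrictions are the *blocks* of $f$, and they are local. Blocks may share pinned elements. This is harmless, because no choice is made there.

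A *refinement* of a placement $f$ at level $i\ge1$ is a placement $f'$ at level $i-1$ with the same domain, such that $f'(j)\subseteq f(j)$ for all $j$. There are at most $2^k$ refinements. Let $\pi_{f'}$ be the map that sends each element that is free in $f$ but pinned in $f'$ to its forced vertex.

For sets of maps with disjoint domains, the *product* consists of all maps obtained by combining one member of each set. An empty product contains just the empty map.

**Lemma 2** *For every placement $f$ at level $i\ge1$,*

$$\Phi(f)=\biguplus_{f'}\Big(\{\pi_{f'}\}\times\prod_{h\text{ a block of }f'}\Phi(h)\Big),\tag{3}$$

*where the disjoint union is over the consistent refinements $f'$ of $f$.*

*Proof:* A solution $\phi$ of $f$ determines a unique refinement $f'$, in which $f'(j)$ is the part containing $\phi(j)$. This map is nondecreasing because $\phi$ is increasing and parts are intervals. Conversely, a solution of any refinement $f'$, combined with $\pi_{f'}$, is a solution of $f$. So $\Phi(f)$ is the disjoint union of the sets $\{\pi_{f'}\}\times\Phi(f')$.

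If $f'$ is inconsistent, then $\Phi(f')$ is empty. If it is consistent, only its linked pairs constrain the choice of a solution. Every linked pair lies within a block, and every free element lies in exactly one block. Hence $\Phi(f')=\prod_h\Phi(h)$. □

**Theorem 3** *Given a $d$-merge hierarchy of $G$ of size $s$ and a graph $H$ on $[k]$, the table and the number of occurrences of $H$ can be computed in time $2^{O(k)}s$.*

*Proof:* Store each local placement $f$ at the part $f(j)$, where $j$ is its least free element. Consider a placement stored at $A\in\mathcal V_i$. By locality, its image can be recovered by a search in $G_i$ that starts at $A$ and, at each non-singleton part reached, is told which neighbors belong to the image. By (1), this takes at most $2dk$ bits. Another $k$ bits specify the domain, and $k$ more specify where the nondecreasing map $f$ moves on to the next part of its image. So at most $4^{(d+1)k}$ placements are stored at $A$. They can be generated in time $2^{O(k)}$ by trying all bit strings, and any one of them can be looked up in time $2^{O(k)}$ by scanning the list at $A$.

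Fill the table level by level, taking cardinalities in (3). Consistency and blocks can be determined in time $k^{O(1)}$: adjacency of two singleton parts is tested in $G$, and any other adjacency by scanning a list of length at most $2d$. Each entry therefore takes time $2^{O(k)}$.

Finally, the placement at level $r$ that sends all of $[k]$ to the part $V(G)$ is local, and its solutions are the occurrences of $H$. □

## 4 Interval quotients and a bound for the number of ordered patterns

We keep the hierarchy fixed, and show that Theorem 3 has to be applied to only $2^{O(k)}$ graphs $H$. Put $a=4d+4$. If $\mathcal I$ consists of disjoint intervals $I_1<\dots<I_t$, we regard $G/\mathcal I$ as a graph on $[t]$. These intervals need not be parts of the hierarchy, and need not cover $V(G)$.

**Lemma 4** *For every family $\mathcal I$ of $t\ge1$ disjoint intervals, $G/\mathcal I$ has at most $at$ edges.*

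*Proof:* It suffices to find an interval of degree at most $a$, since we can then remove it and use induction. Choose the least $i$ such that some non-singleton part $A\in\mathcal V_i$ contains some $I\in\mathcal I$. Such an $i$ exists because $\mathcal V_r=\{V(G)\}$, and $i\ge1$.

By minimality $A\notin\mathcal V_{i-1}$, so $A$ is the union of two parts of degree at most $d$ in $G_{i-1}$. All neighbors of vertices of $I$ thus lie in at most $2d+2$ parts of $\mathcal V_{i-1}$. Each of these parts meets at most two members of $\mathcal I$. Indeed, a part meeting three would be a non-singleton containing the middle one, contrary to the choice of $i$. So $I$ has degree at most $4d+4$. □

We now define a set $\mathcal H_t$ of graphs on $[t]$ by recursion. The set $\mathcal H_1$ contains the one-vertex graph. For $t\ge2$, let $t'=\lceil t/2\rceil$. Given $F\in\mathcal H_{t'}$, let $F^+$ be the graph on $[t]$ in which distinct $j,j'$ are adjacent whenever $\lceil j/2\rceil$ and $\lceil j'/2\rceil$ are equal or adjacent in $F$. Then $\mathcal H_t$ consists of all spanning subgraphs of the graphs $F^+$ that have at most $at$ edges.

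**Lemma 5** *The set $\mathcal H_t$ has $2^{O(t)}$ members and can be constructed in time $2^{O(t)}$. For every family $\mathcal I$ of $t$ disjoint intervals, it contains all spanning subgraphs of $G/\mathcal I$.*

*Proof:* We use induction on $t$, the case $t=1$ being clear. Each $F^+$ has at most $(4a+1)t'$ edges, so $|\mathcal H_t|\le2^{(4a+1)t'}|\mathcal H_{t'}|$. As $3t'\le2t$, this gives $|\mathcal H_t|\le4^{(4a+1)t}$. Following the definition and discarding duplicates constructs the set in time $2^{O(t)}$.

Given $\mathcal I$, replace each pair $I_{2p-1},I_{2p}$ by the smallest interval containing both, and keep $I_t$ if $t$ is odd. The resulting $t'$ intervals are disjoint, so their quotient $F$ belongs to $\mathcal H_{t'}$. Now $G/\mathcal I$ is a spanning subgraph of $F^+$, and it has at most $at$ edges by Lemma 4. The same holds for its spanning subgraphs. □

We also need to recognize the members of $\mathcal H_k$ that are isomorphic to $P$. Since they have $O(k)$ edges, a crude test is enough.

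**Proposition 6** *Whether two graphs $H$ and $P$ on $k$ vertices are isomorphic can be decided in time $3^{|E(H)|}k^{O(1)}$.*

*Proof:* A rooted spanning forest of a graph is *normal* if every edge of the graph joins a vertex to one of its ancestors. In a normal forest, label each vertex with the set of depths of the ancestors adjacent to it. The labeled forest determines the graph.

Depth-first search gives a normal forest $T$ of $P$. Then $H$ is isomorphic to $P$ if and only if $H$ has a normal forest that is isomorphic to $T$ as a labeled rooted forest. Two such forests can be compared in polynomial time by sorting their subtrees from the leaves up [1]. We try all rooted spanning forests of $H$. There are at most $3^{|E(H)|}$, since each edge is either unused or has one of its two ends as the parent. □

## 5 Constructing merge hierarchies

Set $\beta=4^c+c+2$ and $d=4c\beta$. This section proves the following.

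**Theorem 7** *For a $c$-sparse graph $G$, a $d$-merge hierarchy of size at most $4\beta n$ can be constructed in time $O(n)$.*

Two distinct vertices form a *good pair* if both have degree at most $d$, and they are adjacent or have the same neighborhood. The existence of a good pair, for a suitable $d$, is the lemma of Norine et al. [19]. A standard count of neighborhoods gives linearly many.

**Lemma 8** *Let $Q$ be a $c$-sparse graph on $t\ge2$ vertices. Every inclusion-maximal set $M$ of disjoint good pairs in $Q$ satisfies $|M|\ge t/(4\beta)$.*

*Proof:* Let $W$ consist of the vertices that lie in a pair of $M$ or have degree greater than $d$. Then

$$|W|\le 2|M|+2ct/d=2|M|+t/(2\beta).$$

By maximality, $U=V(Q)\setminus W$ is an independent set whose vertices have distinct neighborhoods. As $t\ge2$, this implies $W\neq\emptyset$.

Go through the vertices $u\in U$. If $u$ has two neighbors that are currently nonadjacent, contract $u$ into one of them. This adds an edge inside $W$, and does not change the neighborhoods of the other vertices of $U$. Let $Q'$ be the final graph induced on $W$. It is a minor of $Q$, so at most $c|W|$ contractions took place. The neighborhoods of the uncontracted vertices of $U$ are distinct cliques of $Q'$, one of which may be empty. So there are at most $4^c|W|+1$ such vertices. Altogether

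$$t\le(1+c+4^c)|W|+1\le\beta|W|\le2\beta|M|+t/2,$$

which proves the claim. □

*Proof of* Theorem 7: Start with the partition $\mathcal V_0$ into singletons. While $|\mathcal V_i|\ge2$, choose a maximal set of disjoint good pairs in $G_i$, and merge each pair to obtain $\mathcal V_{i+1}$.

Merging adjacent vertices is an edge contraction, and merging vertices with the same neighborhood amounts to deleting one of them. Both properties of a pair survive the merging of a disjoint pair. Hence every $G_i$ is isomorphic to a minor of $G$, and is $c$-sparse. Lemma 8 gives $|\mathcal V_{i+1}|\le(1-\frac1{4\beta})|\mathcal V_i|$, so $\sum_i|\mathcal V_i|\le4\beta n$.

Round $i$ takes time $O(|\mathcal V_i|)$. First choose greedily a maximal matching among the vertices of degree at most $d$. Then radix sort the unmatched vertices of degree at most $d$ by their sorted neighbor lists, and pair off vertices with equal lists. The resulting set of pairs is maximal. To build $G_{i+1}$, rename the ends of all edges, discard loops, and remove duplicates by radix sort.

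The parts of all levels form a tree with root $V(G)$, whose leaves correspond to the vertices of $G$. Order the leaves by a depth-first traversal. Every part is then an interval. □

## 6 Summary of the algorithm for bounded genus graphs

Construct a hierarchy of $G$ by Theorem 7. Let $\mathcal H(P)$ be the set of graphs in $\mathcal H_k$ that are isomorphic to $P$. By Lemma 5 and Proposition 6, it has $2^{O(k)}$ members and can be computed in time $2^{O(k)}$.

**Proposition 9** *The $P$-isomorphs in $G$ are in bijection with the pairs $(H,\phi)$, where $H\in\mathcal H(P)$ and $\phi$ is an occurrence of $H$.*

*Proof:* A pair $(H,\phi)$ gives the $P$-isomorph with vertex set $\phi([k])$ and edges $\phi(j)\phi(j')$ for $jj'\in E(H)$. Conversely, let $G'$ be a $P$-isomorph with vertices $v_1<\dots<v_k$. The only pair that can give $G'$ has $\phi(j)=v_j$ and $E(H)=\{jj':v_jv_{j'}\in E(G')\}$. This $\phi$ is an occurrence of this $H$. Moreover, $H$ is a spanning subgraph of the quotient by the intervals $\{v_1\},\dots,\{v_k\}$, so $H\in\mathcal H(P)$ by Lemma 5. □

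**Theorem 10** *Fix $g$. Given a graph $G$ on $n$ vertices of genus at most $g$ and any graph $P$ on $k$ vertices, the number of $P$-isomorphs in $G$ can be computed in time $2^{O(k)}n$. The same holds for all $c$-sparse hosts, for every fixed $c$.*

*Proof:* The hierarchy has size $O(n)$. Apply Theorem 3 to each $H\in\mathcal H(P)$, and add the results. The sum is correct by Proposition 9. □

To list the isomorphs, we evaluate (3) on sets instead of numbers.

**Theorem 11** *Under the assumptions of Theorem 10, the $P$-isomorphs in $G$ can be listed, each exactly once, in time $2^{O(k)}n+mk^{O(1)}$, where $m$ is their number.*

*Proof:* By Proposition 9, it suffices to list the occurrences of each $H\in\mathcal H(P)$ in time $2^{O(k)}n$, plus $k^{O(1)}$ per occurrence. Compute the table for $H$, and skip $H$ if it has no occurrence.

We build an acyclic circuit in which every node represents a nonempty set of maps with a common nonempty domain. A node is a *leaf* storing one map, the disjoint *union* of two earlier nodes, or the *product* of two earlier nodes.

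Process the local placements $f$ with $\Phi(f)\ne\emptyset$ level by level. In (3), drop the empty terms, which the table identifies. Also drop the factor $\{\pi_{f'}\}$ whenever $\pi_{f'}$ is the empty map. Every remaining term still has a factor, since $f$ has a free element. Write the resulting expression with binary unions and products, using leaves for the maps $\pi_{f'}$ and the existing nodes for the blocks. If the whole expression is a single $\Phi(h)$, create no node, and let $f$ point directly to the node of $h$. The construction takes time $2^{O(k)}n$.

Now evaluate the node that represents all occurrences by plain recursion, with every call returning a fresh linked list. Charge one unit for a leaf, one unit for concatenating the two lists at a union, and one unit for each map output at a product. A unit takes time $k^{O(1)}$. We claim that a call returning $\ell$ maps with a domain of size $q$ costs at most $(3q-1)\ell-1$ units, including its subcalls.

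For a leaf this holds because $q\ge1$. For a union we have $\ell=\ell_1+\ell_2$, and by induction the cost is at most $(3q-1)(\ell_1+\ell_2)-2+1$. For a product we have $q=q_1+q_2$ and $\ell=\ell_1\ell_2\ge\max(\ell_1,\ell_2)$, so the cost is at most

$$(3q_1-1)\ell_1+(3q_2-1)\ell_2-2+\ell\ \le\ (3q-1)\ell-2 .$$

This proves the claim. As $q\le k$, the evaluation takes time $k^{O(1)}$ per occurrence. □

## 7 Extensions and improvements

**Non-orientable surfaces and excluded minors** The edge bound of Section 2 holds for non-orientable surfaces, so Theorems 10 and 11 already cover them. More generally, Mader [14] proved that for every $p$ there is a $c$ such that each $K_p$-minor-free graph on $t$ vertices has at most $ct$ edges. Such graphs are therefore $c$-sparse, and both theorems hold for every proper minor-closed class. We are not aware of an earlier $2^{O(k)}n$ bound in this generality.

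**Induced subgraphs** Replace the implication in (2) by an equivalence. Unlinked pairs are still decided by the placement alone, so Section 3 goes through unchanged. The bijection of Proposition 9 restricts to a bijection between the induced $P$-isomorphs and the pairs $(H,\phi)$ that satisfy the stronger condition. Induced isomorphs can thus be counted and listed within the same time bounds.

**Dependence on the genus** The decompositions in [8] have width $O((g+1)k)$, whereas our general choice of $d$ is exponential in $g$. A sharper count in Lemma 8 shows that $d=100(g+1)$ suffices for genus at most $g$, and gives $|M|\ge t/d$.

If $t\le d$, any edge or any two isolated vertices form a good pair, so $|M|\ge1\ge t/d$. Suppose $t>d$, and split $U$ by degree.

- At most $|W|+1$ vertices of $U$ have degree at most $1$.
- Those of degree $2$ give distinct edges of a minor on $W$, so there are at most $3|W|+6g$ of them.
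- If $x$ of them have degree at least $3$, Euler's bound for bipartite graphs gives $3x\le2(x+|W|)+4g$, so $x\le2|W|+4g$.

Hence $t\le7|W|+10g+1\le7|W|+0.1t$. Also $|W|\le2|M|+(6t+12g)/d\le2|M|+0.07t$. It follows that $|M|\ge0.41t/14\ge t/d$.

The hierarchy then has size at most $dn$, and all exponential factors in Sections 3, 4 and 6 are $2^{O(dk)}$. So counting takes time $2^{O((g+1)k)}n$, with an absolute constant in the exponent. This constant is large, and we do not claim a practical improvement over [8, 9].
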